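\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}
\newcommand{\Lm}{\mathrm{L}_m}
\newcommand{\Kf}{\mathrm{K4}}
\newcommand{\Sf}{\mathrm{S4}}
\newcommand{\wK}{\mathrm{wK4}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Grz}{\mathrm{Grz}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PSpace}{\mathrm{PSpace}}
\newcommand{\NExp}{\mathrm{NExpTime}}
\newcommand{\coNExp}{\mathrm{coNExpTime}}
\newcommand{\see}[1]{\langle #1\rangle}

\title{The complexity of subframe logics above $\wK$ and its relatives}
\author{Claude}
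\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of finitely axiomatizable subframe logics. Let $T$ be any finite tree that contains the complete binary tree of height~$6$. We prove that the extensions of $\Kf$, $\Sf$, $\GL$ and $\Grz$ by the axiom that forbids $T$ as a subframe are $\coNExp$-complete. So is the corresponding intermediate logic, which is given by one purely implicational axiom. Hence the decision procedures that come from the theorems of Fine and of Diego and McKay are optimal. The $\coNExp$ upper bound holds for all finitely axiomatizable canonical subframe extensions of the logics $\Lm=\mathrm{K}+\Di^{m+1}p\to\Di p\vee p$. The logics $\Lm$ themselves are shown to be $\PSpace$-complete, as conjectured by Kudinov and Shapirovsky.
\end{abstract}

\section{Introduction}

Selective filtration gives more than the finite model property. It extracts a countermodel of at most exponential size, and in the familiar cases this countermodel can be inspected one branch at a time. For this reason, the modal logics $\Kf$, $\Sf$, $\GL$, $\Grz$ and the intuitionistic logic $\Int$ are decidable in polynomial space; in fact, they are $\PSpace$-complete \cite{Ladner,Statman}, \cite[Chapter 18]{CZ}.

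The natural scope of the method is the family of \emph{subframe logics}, whose frames are closed under taking substructures. By Fine's theorem \cite{Fine}, all subframe extensions of $\Kf$ have the finite model property; see also \cite{Zakh}. The intuitionistic counterpart of this theorem, for logics with implicational axioms, goes back to Diego and McKay \cite{Diego,McKay}. Fine's theorem was extended to the logic $\wK$ of weakly transitive frames in \cite{BGJ}. Kudinov and Shapirovsky \cite{KS} proved the finite model property for all canonical subframe extensions of
\[
\Lm=\mathrm{K}+\Di^{m+1}p\to\Di p\vee p\qquad(m>0),
\]
where $\mathrm{L}_1=\wK$. Further pretransitive logics were treated by Dvorkin \cite{Dvorkin}.

Much less is known about the complexity of these logics. The basic logics of bounded depth or width are $\coNP$-complete \cite[Chapter 18]{CZ}, and $\wK$ is $\PSpace$-complete \cite{Shap}. In \cite[Problem 4]{KS} it was asked what the complexity of $\Lm$ is for $m>1$, and selective filtration was conjectured to give a $\PSpace$ bound; the question is repeated in \cite[Section 7]{Dvorkin}. Over classes of frames defined by universal Horn sentences, satisfiability is $\mathrm{NP}$-complete or $\PSpace$-complete, apart from trivial cases \cite{HS,MOK}. For classes of transitive frames defined by arbitrary universal sentences, Michaliszyn and Otop \cite{MO} obtained a $\NExp$ upper bound. We know of no earlier lower bound beyond $\PSpace$ for a finitely axiomatizable subframe extension of $\Kf$ or $\Int$.

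We show that exponential complexity occurs, and that no special axiom is needed for it. For a finite tree $T$, let $\alpha_T$ and $\beta_T$ be the modal and the intuitionistic formula saying that $T$ does not embed in the frame. If $T$ is a chain or a fan, they bound the depth or the width. Our main result, Theorem~\ref{thm:main}, states that for \emph{every} $T$ containing the complete binary tree of height~$6$, the logics
\[
\Kf+\alpha_T,\qquad \Sf+\alpha_T,\qquad \GL+\alpha_T,\qquad \Grz+\alpha_T,\qquad \Int+\beta_T
\]
are $\coNExp$-complete. The formula $\alpha_T$ is Sahlqvist and $\beta_T$ is purely implicational. In particular, the bound of \cite{MO} is tight.

Upper bounds are given in Section~\ref{sec:upper}, using the selection procedure of \cite{KS}. There we also prove that every $\Lm$ is $\PSpace$-complete (Theorem~\ref{thm:pspace}). So the conjecture of \cite{KS} is true, but it does not extend to the finitely axiomatizable canonical subframe extensions of $\Lm$ unless $\PSpace=\NExp$.

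The lower bound is proved in Section~\ref{sec:lower}. A formula can describe a copy of $T$ and exclude all additional relations between its points except for those in one designated place. In a frame that omits $T$, a relation must then be present in that place. Repeating this step, we force exponentially many branches of a model to reach the leaves of one common binary tree, which serves as a shared memory. The main work is to build a model for this mechanism in which $T$ does not occur.

\section{Preliminaries}

For standard notions of modal and intuitionistic logic we refer to \cite{CZ}.

\subsection{Basic notions}

\paragraph{Frames and logics.}
All modal logics are normal. We write $\Di^+\vf$ for $\vf\vee\Di\vf$ and $\Box^+\vf$ for $\vf\wedge\Box\vf$. In a frame $(X,R)$, the reflexive transitive closure of $R$ is denoted by $R^*$, and a \emph{cluster} is a class of the equivalence $R^*\cap(R^*)^{-1}$. A point $x\in V\subseteq X$ is \emph{maximal in $V$} if $xR^*y$ implies $yR^*x$ for all $y\in V$. A \emph{subframe} is the restriction of a frame to a non-empty subset. A Kripke complete logic is a \emph{subframe logic} if its class of frames is closed under taking subframes.

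\paragraph{Selective filtrations.}
Let $M$ be a model and $\Phi$ a set of formulas closed under subformulas. A set $Y$ of points is a \emph{selective filtration} of $M$ through $\Phi$ if, whenever $\Di\psi\in\Phi$ is true at $x\in Y$, some successor of $x$ in $Y$ satisfies $\psi$. In this case the restriction of $M$ to $Y$ preserves the truth values of all formulas in $\Phi$.

\paragraph{Trees.}
An \emph{embedding} of a poset in a preorder is a map $f$ such that $p\le q$ iff $f(p)\le f(q)$. Its image is a \emph{copy} of the poset. A preorder is \emph{$F$-free} if it contains no copy of $F$. Two subsets are \emph{incomparable} if each point of one is incomparable with each point of the other. The \emph{width} of a finite poset is the largest size of an antichain.

A \emph{forest} is a finite poset in which the points below any point form a chain. A \emph{tree} is a forest with a least point, its \emph{root}. The connected components of a forest are trees. The maximal points of a forest are its \emph{leaves}, and their number is its width. The \emph{subtree} of a point consists of this point and all points above it. The \emph{children} of a point are its immediate successors.

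Let $T_h$ be the complete binary tree of height $h$, with $2^h$ leaves. The \emph{rank} of a tree is the largest $h$ such that $T_h$ embeds in it. A tree has rank greater than $h$ iff it contains two incomparable copies of $T_h$. In this case,
\begin{equation}\label{eq:rank}
\text{some point has two children whose subtrees have rank exactly $h$.}
\end{equation}
Indeed, take a maximal point whose subtree has rank greater than $h$.

\paragraph{Succinct colouring.}
An instance of \emph{succinct $3$-colouring} is a Boolean circuit $E$ with $2n$ inputs, $n\ge1$. It is \emph{positive} if there is $\chi:\{0,1\}^n\to\{1,2,3\}$ such that $\chi(u_0)\ne\chi(u_1)$ whenever $E(u_0,u_1)=1$. This problem is $\NExp$-complete \cite{PY}. All our reductions are polynomial-time many-one reductions.

\subsection{Formulas that forbid a tree}

Let $T$ be a tree with root $r$. By recursion from the leaves, for $s\in T$ put
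\begin{align*}
\delta_s&=p_s\wedge\bigwedge_{t:\,s\not\le t}\neg\Di^+p_t\wedge\bigwedge_{c}\Di\delta_c,\\
\eta_s&=\Big(\bigwedge_{t:\,s\not\le t}p_t\wedge\bigwedge_{c}(\eta_c\to p_s)\Big)\to p_s,
\end{align*}
where $c$ ranges over the children of $s$. Let $\alpha_T=\neg\delta_r$ and $\beta_T=\eta_r$. These are variants of the usual subframe formulas \cite{Fine,CZ}. The conjunctions in $\beta_T$ can be replaced by iterated implications, so we regard $\beta_T$ as purely implicational.

\begin{proposition}\label{prop:axioms}
A transitive frame $(X,R)$ validates $\alpha_T$ iff $(X,R^*)$ is $T$-free. A poset validates the intuitionistic formula $\beta_T$ iff it is $T$-free.
\end{proposition}

\begin{proof}
Let $f$ be an embedding of $T$. In the modal case, make $p_t$ true only at $f(t)$. In the intuitionistic case, make $p_t$ false exactly at the points $x\le f(t)$. By induction from the leaves, $f(s)$ satisfies $\delta_s$ in the first case and refutes $\eta_s$ in the second.

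Conversely, suppose that the formula is refuted. Starting from the root, we can choose a monotone $f$ such that $f(s)$ satisfies $\delta_s$, or, respectively, satisfies the premise of $\eta_s$ and refutes $p_s$. If $s\not\le t$, the variable $p_t$ shows that $f(s)\not\le f(t)$.
\end{proof}

Fine's theorem \cite{Fine} states that an extension of $\Kf$ has the finite model property if its general frames are closed under restriction to admissible subsets. The logics $\Kf,\Sf,\GL,\Grz$ satisfy this condition. So do their extensions by $\alpha_T$: a refutation of $\alpha_T$ in a subframe extends to the whole frame if all variables are made false outside the subframe. Hence these four extensions are subframe logics with the finite model property. The logic $\Int+\beta_T$ has the finite model property, as does every extension of $\Int$ by implicational axioms \cite{McKay}.

\section{Upper bounds for the logics $\Lm$ and their extensions}\label{sec:upper}

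Fix $m>0$. The frames of $\Lm$ are those in which $xR^{m+1}y$ implies $xRy$ or $x=y$. We need two of their properties.

\begin{proposition}[{\cite[Sections 3.2 and 4.1]{KS}}]\label{prop:KS}
Let $(X,R)$ be an $\Lm$-frame.
\begin{enumerate}
\item If $xR^{lm+1}y$ for some $l\ge0$, and $x,y$ are in different clusters, then $xRy$.
\item If $C$ is a cluster and $V\subseteq C$, then there is $U\subseteq V$ with $|U|\le m+1$ such that every point of $C$ with a successor in $V$ has a successor in $U$.
\end{enumerate}
\end{proposition}

\subsection{The selection tree}

We apply the selection procedure of \cite[Section 4.2]{KS} to a finite model and record its course as a tree.

Let $\vf$ be true at a point $x_0$ of a model $M$ on a finite $\Lm$-frame. Let $\Phi$ be the set of subformulas of $\vf$, $n=|\Phi|$, and $k=(m+1)n+1$. By Proposition~\ref{prop:KS}(2), for each point $e$ there is a subset $N(e)$ of its cluster with the following properties: $e\in N(e)$, $|N(e)|\le k$, and if a point of the cluster has a successor in the cluster satisfying $\psi\in\Phi$, then it has such a successor in $N(e)$.

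If $\Di\psi\in\Phi$ is true at $x$ and has no witness in the cluster of $x$, fix a maximal point $c(x,\psi)$ in the set of successors of $x$ that satisfy $\psi$. The \emph{selection tree} has the root $N(x_0)$. A node $N(e)$ has a child $N(c(x,\psi))$ for each pair $(x,\psi)$ such that $x\in N(e)$ and $c(x,\psi)$ is defined. The nodes on a branch lie in pairwise different clusters.

\begin{lemma}\label{lem:selection}
The selection tree has height at most $mn$. The union of its nodes is a selective filtration of $M$ through $\Phi$ of size $2^{O(n\log n)}$.
\end{lemma}

\begin{proof}
Suppose that the same $\psi$ is used $m+1$ times on a branch, at the points $z_0,\dots,z_m$ in this order. Join these points by a path. Two of them occupy positions that are congruent modulo $m$, so $z_iR^{lm}z_j$ for some $i<j$ and some $l$. By Proposition~\ref{prop:KS}(1), $z_iR\,c(z_j,\psi)$. But $c(z_j,\psi)$ is reachable from $c(z_i,\psi)$ and lies in a different cluster. This contradicts the maximality of $c(z_i,\psi)$.

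The union of the nodes is a selective filtration by construction. Each node has at most $k$ points and at most $kn$ children, which gives the bound on its size.
\end{proof}

\begin{theorem}\label{thm:upper}
Every finitely axiomatizable subframe logic $L\supseteq\Lm$ with the finite model property is in $\coNExp$.
\end{theorem}

\begin{proof}
Let $L=\mathrm{K}+\xi$. By Lemma~\ref{lem:selection}, an $L$-consistent formula is satisfiable in an $L$-frame of exponential size. So it suffices to recognize finite $L$-frames in polynomial time. Apply the lemma to $\neg\xi$. Since $L$ is a subframe logic, there is a constant $d$ such that a finite $\Lm$-frame validates $\xi$ iff all its subframes with at most $d$ points do.
\end{proof}

All canonical subframe extensions of $\Lm$ have the finite model property \cite{KS}. So the theorem applies to those of them that are finitely axiomatizable.

\subsection{The logics $\Lm$ are $\PSpace$-complete}

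\begin{theorem}\label{thm:pspace}
For every $m>0$, the logic $\Lm$ is $\PSpace$-complete.
\end{theorem}

\begin{proof}
Every logic between $\mathrm{K}$ and $\Sf$ is $\PSpace$-hard \cite{Ladner}. For the upper bound, let $\vf,\Phi,n,k$ be as above.

Consider a finite tree of height at most $mn$ whose nodes are disjoint $\Lm$-frames of size at most $k$, called \emph{bags}. Each bag other than the root has one \emph{link}, which is an edge from a point of its parent to one of its own points. Every point $x$ has a label $\ell(x)\subseteq\Phi$ that respects the Boolean connectives. Define a relation $Q$ on the union of the bags. Inside a bag it is the given relation. For $x,y$ in different bags, $xQy$ holds iff there is a path from $x$ to $y$ along bag edges and links whose length is congruent to $1$ modulo $m$. Call this structure a \emph{certificate} if $\vf$ belongs to a label in the root bag and, for all $\Di\psi\in\Phi$,
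\begin{enumerate}
\item[(a)] if $xQy$ and $\psi\in\ell(y)$, then $\Di\psi\in\ell(x)$;
\item[(b)] if $\Di\psi\in\ell(x)$, then a bag edge or a link leads from $x$ to some $y$ with $\psi\in\ell(y)$.
\end{enumerate}

Suppose that a certificate exists, and let $xQ^{m+1}y$. If $x,y$ are in the same bag, then so is the whole path, and hence $xQy$ or $x=y$. Otherwise the path expands to a path along bag edges and links of length congruent to $m+1$ modulo $m$, and hence $xQy$. So $Q$ defines an $\Lm$-frame. By (a) and (b), under the valuation given by the labels, the formulas from $\Phi$ true at $x$ are those in $\ell(x)$. Thus $\vf$ is $\Lm$-consistent.

Conversely, an $\Lm$-consistent $\vf$ has a finite model \cite{KS}. Take disjoint copies of the nodes of the selection tree, label the points by the formulas true at them, and take the pairs $(x,c(x,\psi))$ as links. Condition (b) holds by construction, and (a) follows from Proposition~\ref{prop:KS}(1).

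A certificate can be guessed depth first, with one child for each pair $(x,\Di\psi)$ that has no witness in the bag of $x$. Only the current branch is stored. Every path that ends in a bag lies on the branch leading to this bag, so (a) can be checked when the bag of $y$ is guessed. This takes polynomial space, and Savitch's theorem completes the proof.
\end{proof}

\section{Lower bounds for the logics that forbid a tree}\label{sec:lower}

\begin{theorem}\label{thm:main}
Let $T$ be a tree of rank at least $6$.
\begin{enumerate}
\item Every modal logic that contains $\Kf+\alpha_T$ and is contained in $\Grz+\alpha_T$ or in $\GL+\alpha_T$ is $\coNExp$-hard.
\item The logics $\Kf+\alpha_T$, $\Sf+\alpha_T$, $\GL+\alpha_T$, $\Grz+\alpha_T$ are $\coNExp$-complete.
\item The logic $\Int+\beta_T$ and its implicational fragment are $\coNExp$-complete.
\end{enumerate}
\end{theorem}

We first state the reduction in a form that does not depend on the language.

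\subsection{Specifications and hard forests}

A \emph{specification} consists of a finite set of \emph{types}, some of which are \emph{initial}, and, for each type $t$, a Boolean formula $\theta_t$ in atoms $\see{s}$, where $s$ ranges over the types. Given subsets $X_s$ of a preorder, we say that a point $x$ \emph{sees} $s$, and that $\see{s}$ is true at $x$, if $x\le y$ for some $y\in X_s$. The family $(X_t)$ is a \emph{solution} if $X_t\neq\varnothing$ for all initial $t$, and $\theta_t$ is true at all points of $X_t$ for every $t$. The sets $X_t$ may overlap.

\begin{definition}
A forest $F$ is \emph{hard} if from an instance $E$ of succinct $3$-colouring one can compute in polynomial time a specification with the following two properties.
\begin{enumerate}
\item[(H1)] If $E$ is positive, it has a solution in a finite $F$-free poset in which every $X_t$ is an antichain.
\item[(H2)] If it has a solution in an $F$-free preorder, then $E$ is positive.
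\end{enumerate}
\end{definition}

The central step is the following proposition, which is proved in the next two subsections.

\begin{proposition}\label{prop:base}
Every forest with at least two components of rank at least $5$ is hard.
\end{proposition}

The general case is reduced to it by the next lemma. The passage to a largest component is in the spirit of \cite{LY}.

\begin{lemma}\label{lem:lift}
Let $F$ be a forest.
\begin{enumerate}
\item If $F$ is obtained by adding a root to a hard forest $F'$, then $F$ is hard, with a single initial type.
\item Let $C$ be a hard component of $F$, and suppose that every component in which $C$ embeds is isomorphic to $C$. Then $F$ is hard.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Add a type $r$ and make it the only initial type. Require that $r$ sees all formerly initial types and that no old type sees $r$. For (H1), add a least point of type $r$ to the $F'$-free poset. The result is $F$-free. For (H2), take $x\in X_r$, and let $X'$ consist of the points above $x$ that have an old type. Then $X'$ carries a solution of the old specification and lies strictly above $x$. Hence it is $F'$-free.

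(2) Let $S=F\setminus C$. Add the points of $S$ as new initial types. Require that $p\in S$ sees exactly the types $q\in S$ with $p\le q$, and that no old type sees a new one. In any solution we can choose a copy of $S$, starting from its roots. This copy is incomparable with the set $X'$ of points that have an old type. If the preorder is $F$-free, then $X'$ is $C$-free, which gives (H2).

For (H1), take the disjoint union of $S$ and the $C$-free poset. An embedding of $F$ in this union would send every component isomorphic to $C$ onto a component of $S$ isomorphic to $C$. But $S$ has one such component fewer than $F$.
\end{proof}

\begin{corollary}\label{cor:hard}
Every tree of rank at least $6$ is hard, with a single initial type.
\end{corollary}

\begin{proof}
We show by induction on size that every forest $F$ containing two incomparable copies of $T_5$ is hard. If $F$ is a tree, remove its root and apply Lemma~\ref{lem:lift}(1). If $F$ is not a tree and has components of rank at least $6$, apply Lemma~\ref{lem:lift}(2) to one of them with the largest number of points. Otherwise the two copies lie in different components, and Proposition~\ref{prop:base} applies.
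\end{proof}

\subsection{Construction of an $F$-free poset}

Let $F$ be as in Proposition~\ref{prop:base}. Among its components of rank at least $5$, choose one with the largest number of leaves. Call it $C$, let $\lambda$ be the number of its leaves, and put $S=F\setminus C$.

By \eqref{eq:rank}, some $c\in C$ has two children whose subtrees $A$ and $B$ have rank exactly $2$. Let $a$ and $b$ be their numbers of leaves. We may assume that
\[
4\le a\le b.
\]
Put $K=C\setminus(A\cup B)$. The chain $\{p: p\le c\}$ is the \emph{stem} of $K$, and the remaining points form its \emph{side}. The side has width $\lambda-a-b$.

A \emph{twig} of a tree consists of all points whose subtree has a given leaf as its only leaf. A twig is a chain and an upset. Removing a twig from $A$ or $B$ decreases the width by one. Fix a twig $G$ of $A$ and two different twigs $Y^0,Y^1$ of $B$.

\paragraph{Words.}
Let $E$ have $2n$ inputs, and put $N=2n+1$, $H=3n+2$. The \emph{lower words} are the prefixes of the binary words
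\[
u_0\,u_1\,i\,0\,u_i\qquad(u_0,u_1\in\{0,1\}^n,\ i\in\{0,1\})
\]
of length $H$. A lower word of length $t$ has two one-letter extensions that are lower words if $t<N$, and one if $N\le t<H$. For a lower word $\sigma$, let $\sigma^\flat$ be obtained by replacing the letters in positions $\le N$ with $0$. The words $\sigma^\flat$ are the \emph{upper words}. They are the prefixes of the words $0^{N+1}u$ with $u\in\{0,1\}^n$. The empty word is denoted by $\varepsilon$.

Informally, a lower word chooses two vertices and then looks up the colour of one of them. The colour of $u$ is stored at $0^{N+1}u$.

\paragraph{Points.}
The poset $Z$ is assembled from the following pieces.
\begin{itemize}
\item For each lower word $\sigma$, take copies $K_\sigma$ of $K$ and $A_\sigma$ of $A$. The copy of $c$ in $K_\sigma$ is the \emph{head} $h_\sigma$.
\item For each upper word $\tau$ with $|\tau|<H$, take a copy $B_\tau$ of $B$. The copies of $Y^0,Y^1$ in it are denoted by $Y_{\tau0},Y_{\tau1}$. In addition, let $Y_\varepsilon$ consist of one new point.
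\item For each $t$ with $0\le t<H$, take a copy $S_t$ of $S$.
\end{itemize}
The pieces are disjoint, with two exceptions. For each $t\le N$, all $A_\sigma$ with $|\sigma|=t$ are one and the same copy of $A$. For $t=N+1$, all $A_\sigma$ with $|\sigma|=t$ have the same copy of $G$. The points of these common copies are called \emph{shared}, and the other points of the sets $A_\sigma$ are called \emph{private}.

To each point $x$ we assign an interval $[x^-,x^+]$ of integers. For words $\sigma,\tau$ of length $t$:
\begin{itemize}
\item the points of the stem of $K_\sigma$, of $A_\sigma$, and of $Y_\tau$ get $[t,t+1]$, and are called \emph{long};
\item the points of the side of $K_\sigma$, of $B_\tau\setminus(Y_{\tau0}\cup Y_{\tau1})$, and of $S_t$ get $[t+1,t+1]$, and are called \emph{short}.
\end{itemize}

\paragraph{Order.}
Draw an edge from $x$ to $y$ if $x<y$ inside a piece. Add the following edges whenever the pieces involved exist; here $P\to P'$ stands for all edges from $P$ to $P'$.
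\begin{enumerate}
\item[(E1)] $h_\sigma\to A_\sigma$, \ $A_\sigma\to Y_{\sigma^\flat}$, \ and \ $Y_\tau\to B_\tau$.
\item[(E2)] $h_\sigma\to K_{\sigma i}$, \ and \ (private points of $A_\sigma$) $\to K_{\sigma i}$.
\item[(E3)] (shared points of $A_\sigma$) $\to$ (shared points of $A_{\sigma i}$).
\end{enumerate}
Neither endpoint of the interval decreases along an edge. An added edge either increases the left endpoint, or goes from a head to some $A_\sigma$, or goes from some $A_\sigma$ to some $Y_\tau$. So there are no cycles. Put
\[
x\le y\quad\text{iff}\quad x^+<y^-\text{ or there is a path (possibly empty) from $x$ to $y$.}
\]
Since the endpoints are monotone along edges, this is a partial order.

The \emph{window} $W_t$ is the set of points whose interval contains $t$. Two points of a window are comparable only if they are joined by a path, and every such path stays in the window.

Let $\sigma$ be a lower word of length $t$. Let $D_\sigma$ be the union of the stems of $K_{\sigma i}$ and the sets $A_{\sigma i}$, over the lower words $\sigma i$. Put
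\[
M_\sigma=K_\sigma\cup A_\sigma\cup Y_{\sigma^\flat}\cup B_{\sigma^\flat}\cup D_\sigma,
\]
where the last two sets are empty if $t=H$. Shared points occur only for words of length at most $N+1$, and for such words $\sigma^\flat$ depends only on the length. So inspection of (E1)--(E3) gives
\begin{equation}\label{eq:upset}
M_\sigma\text{ is an upset of }W_{t+1}.
\end{equation}
The window $W_{t+1}$ consists of the sets $M_\sigma$ with $|\sigma|=t$, the set $S_t$, and the chains $Y_\tau$ for which $|\tau|=t$ and $\tau$ is not an upper word. Here we put $S_H=\varnothing$. These chains are upsets of the window, and $S_t$ is incomparable with the rest of it.

If $t<H$, then $D_\sigma$ consists of a single copy of $A$ with one or two stems below it. There are two stems only if $t<N$. Hence
\begin{equation}\label{eq:D}
D_\sigma\text{ has width $a$ and lies entirely below one of the twigs }Y_{\sigma^\flat0},\,Y_{\sigma^\flat1}.
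\end{equation}

\begin{lemma}\label{lem:width}
Each $M_\sigma$ has width less than $\lambda$.
\end{lemma}

\begin{proof}
An antichain that meets the stem of $K_\sigma$ is contained in $K_\sigma$, so it has at most $\lambda-a-b+1$ points. Any other antichain has at most $\lambda-a-b$ points in $K_\sigma$. Thus it suffices to show that $|I|\le a+b-1$ for every antichain $I\subseteq M_\sigma\setminus K_\sigma$.

By (E1), $I$ meets at most one of $A_\sigma$, $Y_{\sigma^\flat}$, $B_{\sigma^\flat}$. If $I$ misses $D_\sigma$, then $|I|\le b$. Suppose that $I$ meets $D_\sigma$. If it also meets $B_{\sigma^\flat}$, then by \eqref{eq:D} it misses a twig of this tree, so $|I|\le a+(b-1)$. If it misses both $B_{\sigma^\flat}$ and $A_\sigma$, then $|I|\le a+1$.

Finally, suppose that $I$ meets $D_\sigma$ and $A_\sigma$, and let $t=|\sigma|$.
\begin{itemize}
\item If $t<N$, then by (E3) the set $I\cap D_\sigma$ lies in the two stems. So $|I|\le a+2$.
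\item If $t=N$, then by (E3) the set $I$ misses the shared twig of $A_{\sigma0}$. So $|I|\le a+(a-1)$.
\item If $t>N$, then by (E2) the set $I\cap A_\sigma$ consists of shared points, and these form a chain. So $|I|\le a+1$.
\end{itemize}
Since $4\le a\le b$, in each case $|I|\le a+b-1$.
\end{proof}

\begin{lemma}\label{lem:long}
The set of long points of $M_\sigma$ is $T_5$-free.
\end{lemma}

\begin{proof}
Otherwise this set contains eight pairwise incomparable copies of $T_2$. None of them meets the stem of $K_\sigma$, since the points of the stem are comparable with all long points of $M_\sigma$.

Let $t=|\sigma|$. Remove $Y_{\sigma^\flat}$, the two distinguished twigs of $B_{\sigma^\flat}$, and the stems in $D_\sigma$. If $t\in\{N,N+1\}$, also remove the shared copy of $G$ belonging to the words of length $N+1$. In every case we have removed at most five chains, and a chain meets at most one of the eight copies. So three copies lie in $A'\cup A''$, where $A'$ is what remains of $A_\sigma$ and $A''$ is what remains of the copy of $A$ in $D_\sigma$. Both $A'$ and $A''$ are isomorphic to subposets of $A$.

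If $t\ne N$, then $A'$ lies entirely below $A''$ by (E2) and (E3), so all three copies lie in the same one of these sets. If $t=N$, then $A'$ and $A''$ are incomparable, so each copy lies in one of them. In both cases $A$ contains two incomparable copies of $T_2$. This is impossible, because $A$ has rank $2$.
\end{proof}

\begin{lemma}\label{lem:free}
The poset $Z$ is $F$-free.
\end{lemma}

\begin{proof}
Suppose that $Z$ contains a copy of $F$. Among the roots of its components, choose a root $x$ with the least $x^+$. Write $x^+=t+1$, and let $C_0$ be the component of $x$. If $y$ is in another component, then $y^+\ge t+1$ by the choice of $x$, and $y^-\le t+1$ because $x\not\le y$. So all other components lie in $W_{t+1}$.

One of them has rank at least $5$. By \eqref{eq:upset} and the description of the window, every copy of a tree in $W_{t+1}$ lies in some $M_\sigma$, in $S_t$, or in a chain. By Lemma~\ref{lem:long}, this component therefore contains a short point $z$, and $z^-=z^+=t+1$. The points of $C_0$ are incomparable with $z$, so they also lie in $W_{t+1}$. Thus the whole copy of $F$ lies in $W_{t+1}$.

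Let $\mu$ be the number of components of $F$ with rank at least $5$ and exactly $\lambda$ leaves. By Lemma~\ref{lem:width}, their copies lie in $S_t$. A component of $S_t$ that contains such a copy has rank at least $5$ and at least $\lambda$ leaves. By the choice of $C$, it has exactly $\lambda$ leaves, and so it cannot contain two of these copies. But $S_t$ has only $\mu-1$ such components, a contradiction.
\end{proof}

\subsection{The reduction}

We now finish the proof of Proposition~\ref{prop:base}. We list the types together with their intended sets in $Z$, given a correct colouring $\chi$. The specification itself does not depend on $\chi$.

\paragraph{Types.}
The empty word is treated as ending in $0$. There are the following types.
\begin{itemize}
\item $\mathsf K(t,i,p)$ for $p\in K$, whenever some lower word of length $t$ ends in $i$. The intended set consists of the copies of $p$ in $K_\sigma$ for all such words $\sigma$. A point of type $\mathsf K(t,i,c)$ is called a \emph{$t$-head}.
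\item $\mathsf A(t,p)$ for $t\le H$ and $p\in A$, and $\mathsf B(t,p)$, $\mathsf S(t,p)$ for $t<H$ and $p\in B$, $p\in S$, respectively. The intended sets consist of the copies of $p$ in the pieces $A_\sigma$ with $|\sigma|=t$, in the pieces $B_\tau$ with $|\tau|=t$, and in $S_t$.
\item $\mathsf D(t,j,e)$, intended for the heads $h_\sigma$ with $|\sigma|=t$ in whose record the bit named $j$ has the value $e$. The \emph{record} of $h_\sigma$ consists of the letters of $\sigma$. If $t\ge2n$ and $\sigma$ starts with $u_0u_1$, it also contains codes of $\chi(u_0),\chi(u_1)$ and the values of all gates of $E$ on $(u_0,u_1)$. A bit has the same name for all $t$ at which it occurs.
\item Three \emph{colour types}. For $\tau=0^{N+1}u$ with $|u|=n$, the top of $Y_\tau$ is intended to have the colour type $\chi(u)$.
\end{itemize}

\paragraph{Requirements.}
The initial types are those of the root of $K$ in $\mathsf K(0,0,\cdot)$ and of the roots of $S$ in $\mathsf S(t,\cdot)$ for all $t<H$. The formulas $\theta$ express the following conditions.
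\begin{enumerate}
\item[(R1)] In each of the families $\mathsf K(t,i,\cdot)$, $\mathsf A(t,\cdot)$, $\mathsf B(t,\cdot)$, $\mathsf S(t,\cdot)$, the type of $p$ sees the types of the children of $p$. A $t$-head sees the root of $\mathsf A(t,\cdot)$, and a $0$-head sees the root of $\mathsf B(0,\cdot)$. If $t+1<H$ and some upper word of length $t+1$ ends in $i$, then the top of $Y^i$ in $\mathsf B(t,\cdot)$ sees the root of $\mathsf B(t+1,\cdot)$.

\item[(R2)] A $t$-head sees exactly one of $\mathsf D(t,j,0)$, $\mathsf D(t,j,1)$ for each $j$; this defines its record. The record contains a lower word $\sigma$ whose last letter agrees with the type of the head. If $t\ge2n$, it contains two colours and the correct gate values, and the colours differ if the output is $1$. If $t<H$, the head sees the root of $\mathsf K(t+1,i,\cdot)$ for each lower word $\sigma i$, and it does not see $\mathsf D(t+1,j,1-e)$ if its own bit $j$ is $e$.

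\item[(R3)] Let $t>0$, let a $t$-head have the word $\sigma$, and let $\sigma^\flat$ end in $i$. Then the head does not see the top of $Y^{1-i}$ in $\mathsf B(t-1,\cdot)$.

\item[(R4)] For $t<H$ and each $i$ that occurs, the types in $\mathsf K(t,i,\cdot)$, $\mathsf A(t+1,\cdot)$, $\mathsf B(t,\cdot)$, $\mathsf S(t,\cdot)$ are indexed by the points of $F=K\cup A\cup B\cup S$. If $p\not\le q$ in $F$, then the type of $p$ does not see the type of $q$, unless $p\in A$ and $q\in Y^0\cup Y^1$.

\item[(R5)] The tops of $Y^0$ and $Y^1$ in $\mathsf B(H-1,\cdot)$ each see a colour type. An $H$-head with the word $u_0u_1i\,0\,u_i$ sees no colour type other than the one it records for $u_i$.
\end{enumerate}
There are polynomially many types, and these conditions can be written as Boolean formulas in polynomial time.

\begin{proof}[Proof of (H1)]
The poset $Z$ is $F$-free by Lemma~\ref{lem:free}. Each intended set consists of copies of one point of $F$ with the same interval. No path joins two of them, so the set is an antichain. Condition (R1) and the positive parts of (R2) and (R5) hold by construction and by the correctness of $\chi$.

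Every prohibition concerns two points of a common window. By \eqref{eq:upset}, if $|\sigma|=t$, then the only $t$-head above $h_\sigma$ is $h_\sigma$ itself, and the only $(t+1)$-heads above it are the $h_{\sigma i}$. Also, among the sets $Y_\tau$ with $|\tau|=t$, only $Y_{\sigma^\flat}$ has points above $h_\sigma$. This gives the remaining parts of (R2), (R3) and (R5).

For (R4), consider paths in $W_{t+1}$. A path from the side of $K_\sigma$, from $B_\tau$, or from $S_t$ stays in its piece. A path from $A_{\sigma i}$ can leave its piece only for the twig $Y_{(\sigma i)^\flat}$, and this is allowed. A path from the stem of $K_\sigma$ reaches neither $S_t$ nor another $K_{\sigma'}$ with $|\sigma'|=t$, and in $F$ the stem is below all of $A\cup B$. So (R4) holds.
\end{proof}

\begin{proof}[Proof of (H2)]
Consider a solution in an $F$-free preorder $X$. We now regard all the pieces $K_\sigma,A_\sigma,B_\tau,S_t$ as disjoint. Starting from the initial types and using (R1) and (R2), we choose by recursion on words a map $f$ from their union to $X$. It sends each point to a point of the corresponding type, it is monotone on each piece, and it has the following properties:
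\begin{itemize}
\item $f(h_\sigma)$ is below $f[A_\sigma]$ and below $f[K_{\sigma i}]$ for each lower word $\sigma i$;
\item $f(h_\varepsilon)$ is below $f[B_\varepsilon]$, and for $\tau\ne\varepsilon$ the image $y_\tau$ of the top of $Y_\tau$ is below $f[B_\tau]$ whenever $B_\tau$ exists;
\item the record of $f(h_\sigma)$ contains the word $\sigma$, and the record of $f(h_{\sigma i})$ extends it.
\end{itemize}
For the last property, note that $f(h_\sigma)$ sees every type that $f(h_{\sigma i})$ sees. So by (R2) the old bits are inherited, and the new letter is fixed by the type of $f(h_{\sigma i})$.

We claim that
\begin{equation}\label{eq:link}
f(h_\sigma)\le y_{\sigma^\flat}\quad\text{for every non-empty lower word $\sigma$.}
\end{equation}
We use induction on the length. Consider a lower word $\sigma i$ with $|\sigma|=t$. The point $f(h_\sigma)$ is below $f[B_{\sigma^\flat}]$: for $t=0$ this holds by construction, and for $t>0$ by the induction hypothesis. It is also below $f(h_{\sigma i})$, and hence below $f[A_{\sigma i}]$. So the restrictions of $f$ to
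\[
K_\sigma,\qquad A_{\sigma i},\qquad B_{\sigma^\flat},\qquad S_t
\]
together define a monotone map $g:F\to X$. Since $X$ is $F$-free, there are $p\not\le q$ with $g(p)\le g(q)$. By (R4), $p\in A$ and $q\in Y^j$ for some $j$. Then
\[
f(h_{\sigma i})\le g(p)\le g(q)\le y_{\sigma^\flat j}.
\]
By (R3), $\sigma^\flat j=(\sigma i)^\flat$. This proves \eqref{eq:link}.

For $u\in\{0,1\}^n$, let $\chi(u)$ be a colour seen by $y_{0^{N+1}u}$; it exists by (R5). Suppose that $E(u_0,u_1)=1$. By (R2), the point $f(h_{u_0u_1})$ records different colours $e_0,e_1$ for $u_0,u_1$. For $i\in\{0,1\}$ and $\sigma=u_0u_1i\,0\,u_i$, the point $f(h_\sigma)$ inherits these colours. By \eqref{eq:link} it sees $\chi(u_i)$, so $\chi(u_i)=e_i$ by (R5). Hence $\chi(u_0)\ne\chi(u_1)$, and $E$ is positive.
\end{proof}

This proves Proposition~\ref{prop:base}, and with it Corollary~\ref{cor:hard}.

\subsection{From specifications to formulas}

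\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $E$, take the specification provided by Corollary~\ref{cor:hard}. Let $r$ be its initial type, and take a variable $q_t$ for each type $t$.

(1) Let $\theta_t'$ be $\theta_t$ with each $\see{s}$ replaced by $\Di^+q_s$, and put
\[
\vf_E=q_r\wedge\Box^+\bigwedge_t(q_t\to\theta'_t).
\]
Let $L$ be a logic as in the statement. If $E$ is positive, then by (H1) the formula $\vf_E$ is satisfiable in a finite $T$-free poset, and also in the corresponding strict order. These are frames of $\Grz+\alpha_T$ and $\GL+\alpha_T$, respectively. So $\vf_E$ is $L$-consistent. Conversely, if $\vf_E$ is $L$-consistent, then it is true at a point of a model on a frame of $\Kf+\alpha_T$. The submodel generated by this point gives a solution in a $T$-free preorder, so $E$ is positive by (H2).

(2) This follows from (1) and Theorem~\ref{thm:upper}, since $\Lm\subseteq\Kf$.

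(3) The logics $\Int+\beta_T$ and $\Grz+\alpha_T$ have the finite model property and the same finite frames. So the G\"odel translation gives the upper bound.

For the lower bound we use a relativized double negation. Write $\theta_t$ with $\to$ and $\bot$ only. Obtain $\theta_t^*$ by replacing $\bot$ with $q_t$ and each $\see{s}$ with $q_s\to q_t$. Put $\gamma_t=(\theta_t^*\to q_t)\to q_t$, and let
\[
\psi_E=\gamma_{t_1}\to(\gamma_{t_2}\to\dots\to(\gamma_{t_l}\to q_r)\dots),
\]
where $t_1,\dots,t_l$ are all the types.

In a finite intuitionistic model, let $X_t$ be the set of maximal points among those refuting $q_t$. A point sees $s$ iff it refutes $q_s$. If $x\in X_t$, then $q_t$ is true at all points strictly above $x$, and hence so are the translations of all subformulas of $\theta_t$. Therefore these translations are evaluated classically at $x$. So $x$ satisfies $\theta_t^*$ iff $\theta_t$ is true at $x$. Every point refuting $q_t$ is below a point of $X_t$. It follows that $\gamma_t$ holds at a point $w$ iff $\theta_t$ is true at all $x\in X_t$ with $w\le x$.

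If $E$ is positive, take the solution given by (H1), and make $q_t$ false exactly at the points that see $t$. Since the sets of the solution are antichains, they coincide with the sets $X_t$ just defined. So $\psi_E$ is refuted in a $T$-free poset.

Conversely, if $\psi_E\notin\Int+\beta_T$, then some point $w$ of a finite $T$-free model satisfies all $\gamma_t$ and refutes $q_r$. The parts of the sets $X_t$ above $w$ form a solution, so $E$ is positive by (H2).
\end{proof}

Since $\mathrm{NP}\ne\NExp$, none of the logics in Theorem~\ref{thm:main} is in $\coNP$. We also have the following consequences.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item Every $\Lm$ has a finitely axiomatizable canonical subframe extension that is $\coNExp$-complete.
\item There is a universal first-order sentence defining a class of transitive frames over which modal satisfiability is $\NExp$-complete.
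\item Every proper extension of $\Int$ by implicational axioms contains a $\coNExp$-complete logic axiomatized over $\Int$ by one implicational formula.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), take $\Kf+\alpha_{T_6}$. It is a Sahlqvist logic, and its frames are defined by a universal sentence by Proposition~\ref{prop:axioms}.

For (3), let $L$ be such an extension. Since $\Int$ is the logic of finite trees, some tree refutes $L$. This tree embeds in $T_h$ for some $h\ge6$. The logic $L$ has the finite model property and its frames are closed under taking subframes \cite{McKay,CZ}. So its frames are $T_h$-free, and $\beta_{T_h}\in L$.
\end{proof}

\subsection{A small tree}

The restriction on $T$ in Theorem~\ref{thm:main} cannot be weakened to excluding only chains and fans.

\begin{proposition}\label{prop:small}
The logics $\Grz+\alpha_{T_2}$ and $\Int+\beta_{T_2}$ are $\coNP$-complete.
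\end{proposition}

\begin{proof}
Both logics are consistent, and hence $\coNP$-hard. By the G\"odel translation, it suffices to find models of polynomial size for the modal logic.

Let $\vf$ be true at the least point $x_0$ of a model on a finite $T_2$-free poset. Let $\Phi$ be the set of subformulas of $\vf$, and $n=|\Phi|$. Take a minimal selective filtration $X$ through $\Phi$ that contains $x_0$. For $x\in X$ and $\psi\in\Phi$, write $y=w(x,\psi)$, and call $y$ a \emph{unique witness} of $x$, if $y$ is the only point of $X$ that satisfies $\psi$ and $x\le y$. By minimality, every $y\ne x_0$ in $X$ is a unique witness of some $x<y$. It is then a unique witness of every $z\in X$ with $x\le z\le y$, and it is maximal among the points of $X$ satisfying the corresponding $\psi$. So chains in $X$ have at most $n+1$ points.

Fix $\psi,\psi'$, and consider all pairs $(w(x,\psi),w(x,\psi'))$ whose two entries are defined and incomparable. If two such pairs, obtained from $x$ and $x'$, differed in both coordinates, then their entries together with $x,x',x_0$ would form a copy of $T_2$. So any two of these pairs agree in a coordinate, and hence all of them agree in one fixed coordinate. Call the common value \emph{special}, and call $x_0$ special as well. There are at most $n^2+1$ special points.

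The non-special unique witnesses of $x$ strictly above $x$ form a chain. If it is non-empty, let $g(x)$ be its least point. Any non-special $y$ is a unique witness of some $x<y$, and iterating $g$ from $x$ reaches $y$. By induction on the order, every point of $X$ is reached from a special point by iterating $g$. Hence $|X|\le(n^2+1)(n+1)$.
\end{proof}

\section{Problems}

\paragraph{Trees of small rank.}
The logic $\Int+\beta_{T_h}$ is $\coNP$-complete for $h=1,2$ and $\coNExp$-complete for $h\ge6$. We have not tried to optimize the constant $6$.

\begin{problem}
Determine the complexity of $\Int+\beta_T$ and $\Kf+\alpha_T$ for all trees $T$ of rank at most $5$, in particular for $T_3$, $T_4$ and $T_5$.
\end{problem}

\paragraph{Other subframe logics.}
Three complexity classes now occur among finitely axiomatizable subframe extensions of $\Kf$, and Theorem~\ref{thm:upper} excludes anything higher.

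\begin{problem}
Is every consistent finitely axiomatizable subframe extension of $\Kf$ complete for one of $\coNP$, $\PSpace$ and $\coNExp$? If so, can the class be computed from the axioms?
\end{problem}

\end{document}
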